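\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title{Averaging for the defocusing NLS in Gibbs measure\\
up to times $\beta^{3-}$}
\author{Claude}
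\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear Schr\"odinger equation on the circle, with a
defocusing polynomial nonlinearity and initial data drawn from the Gibbs
measure at large inverse temperature $\beta$. Bambusi, Maiocchi and Turri
proved that, with large probability, each Fourier action is almost conserved
for times of order $\beta^{2+1/10}$. We prove that this holds for times of
order $\beta^{2+\varsigma}$ for every $\varsigma<1$, uniformly in the index of
the action. The main tool is a deterministic estimate, valid also along
trajectories which cross resonances, in which the drift of the actions
involves no square of a small denominator.
\end{abstract}

\section{Introduction and statement of the main result}

This paper is about the time for which the Fourier actions of the defocusing
NLS stay frozen when the initial datum is typical for the Gibbs measure at low
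temperature. Perturbation theory with respect to an invariant measure was
developed for lattices \cite{CM12,MBC14,DH15,GMMP20}, and Bambusi, Maiocchi
and Turri \cite{BMT} brought it to the NLS. We work in their setting and
obtain a longer time scale.

The equation is
\begin{equation}\label{nls}
i\dot\psi=-\psi_{xx}+F'(|\psi|^2)\psi,\qquad
x\in\mathbb{T}=\mathbb{R}/2\pi\Z,
\end{equation}
where $F(x)=\sum_{j=2}^qc_jx^j$ is nonnegative for $x\geq0$ and $c_2\neq0$,
so that $c_2>0$. Its energy is
$\mathcal H=\frac12\int(|\psi_x|^2+F(|\psi|^2))\,dx$. The Gibbs measure
$\mu_\beta$ is the probability measure with formal density proportional to
$\exp(-\beta(\mathcal H+\frac12\|\psi\|_{L^2}^2))$; the precise definition is
in Section~\ref{s.prel}. Almost every datum gives rise to a global solution.
We put $\psi_k=(2\pi)^{-1/2}\int\psi e^{-ikx}dx$. The typical size of the
action $|\psi_k|^2$ is $1/((1+k^2)\beta)$.

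\begin{thm}\label{main}
For every $\varsigma\in(0,1)$ there is $C>0$, depending only on $F$ and
$\varsigma$, such that for all $\beta\geq1$, $T\geq0$ and $k\in\Z$
\begin{equation}\label{main.1}
\int\sup_{|t|\leq T}\Big||\psi_k(t)|^2-|\psi_k(0)|^2\Big|\,d\mu_\beta
\leq\frac{C}{(1+k^2)\beta}
\left(\frac1{\beta^{\varsigma}}+\frac{T}{\beta^{2+\varsigma}}\right).
\end{equation}
In particular, let $\eta_1,\eta_2>0$ and $\beta^\varsigma>2C/(\eta_1\eta_2)$.
Then, for all data outside a set of measure less than $\eta_2$,
\begin{equation}\label{main.2}
\Big||\psi_k(t)|^2-|\psi_k(0)|^2\Big|<\frac{\eta_1}{(1+k^2)\beta}
\qquad\text{for all }|t|\leq\frac{\eta_1\eta_2}{2C}\,\beta^{2+\varsigma}.
\end{equation}
\end{thm}

The next statement controls all the actions at once.

\begin{thm}\label{all}
Let $\frac12\leq\alpha<1$ and $0<\varsigma<\frac32-\alpha$. There is $C>0$
such that for all $\beta\geq1$ and $T\geq0$
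\begin{equation}\label{all.1}
\int\sup_{|t|\leq T}\,\sup_{k\in\Z}\,(1+k^2)^\alpha
\Big||\psi_k(t)|^2-|\psi_k(0)|^2\Big|\,d\mu_\beta
\leq\frac{C}{\beta}
\left(\frac1{\beta^{\varsigma}}+\frac{T}{\beta^{2+\varsigma}}\right).
\end{equation}
\end{thm}

\begin{remark}
Theorem 1.1 of \cite{BMT} gives the bound in \eqref{main.2} for times of
order $\eta_1\sqrt{\eta_2}\,\beta^{2+1/10}$. It follows from our estimates,
including its dependence on $\eta_1$ and $\eta_2$ (Remark~\ref{r.L2}).
Corollary 1.2 of \cite{BMT} treats all the actions for $\alpha<1/2$ and
$\varsigma=1/10$. Theorem~\ref{all} reaches every $\varsigma<1$ for
$\alpha\leq1/2$, and it reaches $\varsigma=1/2$ for every $\alpha<1$.
\end{remark}

\begin{remark}
Let $s<1/2$. Multiplying \eqref{main.1} by $(1+k^2)^s$ and summing over $k$,
one sees that for $T\ll\beta^{2+\varsigma}$, with large probability, the
$H^s$ distance of $\psi(t)$ from the torus
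$\{\phi:|\phi_k|=|\psi_k(0)|\ \forall k\}$ stays much smaller than
$\beta^{-1/2}$, the size of the solution.
\end{remark}

\begin{remark}
The resonant terms of degree six in the Hamiltonian are large enough to move
the actions in a time $\beta^2$, and those of degree eight in a time
$\beta^3$. Theorem~\ref{main} says that the former produce no appreciable
drift before the time scale of the latter, up to an arbitrarily small power
of $\beta$. We use no oscillation of the terms of degree eight, and we do not
know whether the theorem holds for some $\varsigma\geq1$.
\end{remark}

To our knowledge, \cite{BMT} is the best previous result for Gibbs data in
the nonintegrable case. Much longer times are known for smooth data. Bambusi
\cite{Bam99} obtained exponentially long times near finite dimensional tori.
Bourgain \cite{Bou00} and Bernier, Faou and Gr\'ebert \cite{BFG20} obtained
any power of the inverse amplitude for most small data in $H^s$ with $s$
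large; see \cite{LX} for Gevrey data. Bernier and Procesi \cite{BP26} have
recently constructed full dimensional invariant tori with rapidly decaying
actions. All these data form a set of zero Gibbs measure.

In low regularity, the low actions are controlled for any power of the
inverse amplitude by Bernier and Gr\'ebert \cite{BG21} in the energy space,
and by Bernier, Gr\'ebert and Robert \cite{BGR23} in $H^{2/5+}$. Those results
for the NLS use an external potential which makes the linear frequencies
nonresonant. Equation \eqref{nls} has no such parameter.

\medskip
We now describe the proof. As in \cite{BMT}, we first perform two steps of
resonant Birkhoff normal form, and we use the modulation of the frequencies
due to the quartic term \cite{KP96}. Each resonant monomial of degree six then
rotates with a frequency $\Omega_\ell$ which is a linear combination of the
actions. At this point \cite{BMT} constructs an approximate integral of
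motion, cutting off the regions where some $\Omega_\ell$ is small. The
derivative of that function contains powers of $1/\Omega_\ell$, and these
limit the time scale.

We argue instead along one trajectory (Section~\ref{s.det}). We divide time
into windows, whose length depends on the state, so that all the frequencies
can be frozen on each window. On a window where one resonance is stronger than
all the others together, we use the almost conservation of its pendulum
energy. The outcome is that the drift is bounded by terms proportional to
$1/|\Omega_\ell|$ or to $1/|\Omega_\ell\Omega_{\ell'}|$ with
$\ell'\neq\pm\ell$. These singularities are only logarithmically divergent.
In Section~\ref{s.meas} we take their expectation and sum over the infinitely
many resonances.

Several ingredients are classical. The use of the invariance of the measure
and of polynomials with bounded coefficients follows \cite{BMT}. Estimating
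the error of averaging in mean over the data goes back to Kasuga and Neishtadt
\cite[Ch.~6]{AKN}. Confinement near a resonance by means of the energy is a
standard idea of Nekhoroshev theory \cite{BeGa86}, and the pendulum-like
motion due to one sextic resonance was studied, for the quintic NLS, in
\cite{GT12}. The divisor bounds for counting resonances are as in
\cite{Bou93}.

\section{Preliminaries}\label{s.prel}

Throughout, $\beta\geq1$ and $\jb k=\sqrt{1+k^2}$. Constants $C$ may depend
on $F$ and on the exponents that have been fixed, but not on $\beta$ or on
Fourier indices. We rescale by
\[
\eps=\frac1{\pi\beta},\qquad \psi=\sqrt\eps\,u,\qquad
u=\sum_ku_ke^{ikx},\qquad\text{so that}\quad
|\psi_k|^2=\frac2\beta|u_k|^2 .
\]
Equation \eqref{nls} becomes $i\dot u_k=\partial_{\bar u_k}H$, with
\[
H=H_2+\sum_{j=2}^q\eps^{j-1}H_{2j},\qquad H_2=\sum_kk^2|u_k|^2,\qquad
H_{2j}=\frac{c_j}{2\pi}\int|u|^{2j}dx .
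\]
We use the Poisson bracket
$\{G,f\}=-i\sum_j(\partial_{\bar u_j}G\,\partial_{u_j}f
-\partial_{u_j}G\,\partial_{\bar u_j}f)$, so that formally $\dot f=\{H,f\}$.

Let $\mu_g$ be the measure under which the $u_k$ are independent, centered,
rotation invariant complex Gaussians with $\E_g|u_k|^2=\jb k^{-2}$. The Gibbs
measure is
\[
d\mu_\beta=\mathcal Z_\beta^{-1}
\exp\Big(-\frac\beta2\int F(\eps|u|^2)\,dx\Big)d\mu_g .
\]
We write $\E$ and $\|\cdot\|_p$ for the expectation and the $L^p$ norm with
respect to $\mu_\beta$. We use the following known fact (\cite{Bou94}; see
also \cite[Sections 1 and 2]{BMT} and the references given there). For $s<1/2$
close to $1/2$, equation \eqref{nls} has a global flow in $H^s$, defined
$\mu_\beta$-almost everywhere, with trajectories continuous in $H^s$, and this
flow preserves $\mu_\beta$.

The next two lemmas are proved in Appendix~\ref{a.gauss}.

\begin{lem}\label{l.gibbs}
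For every $f\geq0$ one has $\E f\leq C\,\E_gf$.
\end{lem}

\begin{lem}\label{l.sup}
Let $p>1$. Assume that almost surely $t\mapsto f(u(t))$ is absolutely
continuous on $[0,\beta^2]$ with derivative $\dot f(u(t))$, and that
$\|f\|_p,\|\dot f\|_p\leq B$. Then
$\big\|\sup_{0\leq t\leq\beta^2}|f(u(t))|\big\|_p\leq C\beta^{2/p}B$.
\end{lem}

\section{Polynomials with bounded coefficients}\label{s.poly}

\begin{defn}
The class $\cP$ consists of the real valued finite sums of series
\[
\sum_{k_1+\dots+k_n=k_{n+1}+\dots+k_{2n}}G_{k_1\dots k_{2n}}\,
u_{k_1}\cdots u_{k_n}\bar u_{k_{n+1}}\cdots\bar u_{k_{2n}}
\]
with bounded coefficients. A \emph{field} is a finite sum of families
$V=(V_k)_{k\in\Z}$ of the form
\[
V_k(u)=\sum_{k_1+\dots+k_{n+1}-k_{n+2}-\dots-k_{2n+1}=k}
V_{k_1\dots k_{2n+1}}\,
u_{k_1}\cdots u_{k_{n+1}}\bar u_{k_{n+2}}\cdots\bar u_{k_{2n+1}},
\]
with $n\geq0$ and coefficients bounded uniformly in all the indices. The
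coefficients are taken symmetric in the indices of the $u$'s and in those of
the $\bar u$'s. They may depend on $\eps$, with a uniform bound.
\end{defn}

Let $G,G'\in\cP$ and let $V,V'$ be fields. Then $\{G,G'\}\in\cP$, and
$(\partial_{\bar u_k}G)$, $(\{G,V_k\})$ and $(V_k(V'))$ are fields. Indeed,
every contracted index is determined by the momentum condition, so each new
coefficient is a sum of a bounded number of products of old ones.

The following lemma is also proved in Appendix~\ref{a.gauss}.

\begin{lem}\label{l.field}
Let $V$ be a field of degree at most $d$.
\begin{itemize}
\item[(i)] If $0<\kappa<1/d$, $L\geq1$ and $|u_j|\leq L\jb j^{-1+\kappa}$ for
all $j$, then the sum of the moduli of the terms of $V_k(u)$ is at most
$CL^d\jb k^{-1+d\kappa}$.
\item[(ii)] For every $p<\infty$ one has $\|V_k\|_p\leq C\jb k^{-1}$.
\end{itemize}
\end{lem}

For every $\kappa>0$, the quantity $\sup_j\jb j^{1-\kappa}|u_j|$ is almost
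surely finite, so the Fourier coefficients of the nonlinearity are almost
surely given by their absolutely convergent series. By invariance and Fubini's
theorem, along almost every solution each $u_k$ is absolutely continuous and
\begin{equation}\label{ueq}
i\dot u_k=k^2u_k+\eps V_k(u)\quad\text{for a.e. }t,
\end{equation}
where $V$ is a field. For $\kappa>0$ we define
\[
\Lambda=\sup_{0\leq t\leq\beta^2}\sup_j\jb j^{1-\kappa}|u_j(t)|,\qquad
\cG=\{\Lambda\leq\beta^\kappa\}.
\]

\begin{lem}\label{l.good}
For every $\kappa>0$, $\Lambda$ is almost surely finite, and
\[
\E\big[\one_{\cG^c}\Lambda^2\big]\leq C\beta^{-1},\qquad
\E\Big[\one_{\cG^c}\sup_{0\leq t\leq\beta^2}|u_k(t)|^2\Big]
\leq C\beta^{-1}\jb k^{-2}.
\]
\end{lem}

\begin{proof}
By \eqref{ueq}, $\frac d{dt}|u_k|^2=2\eps\im(\bar u_kV_k)$. Lemmas
\ref{l.field}(ii) and \ref{l.sup} give
$\E\sup_t|u_k|^{2p}\leq C\beta^2\jb k^{-2p}$ for every $p>1$. Summing over
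$k$, we get $\E\Lambda^{2p}\leq C\beta^2$ when $2p\kappa>1$. Taking $p$ large
gives the first bound, and also $\mu_\beta(\cG^c)\leq C\beta^{-4}$. The second
bound follows from the Cauchy--Schwarz inequality and the case $p=2$.
\end{proof}

\section{Construction of the corrected variables}\label{s.nf}

A monomial is called resonant if it Poisson commutes with $H_2$. The relations
$k_1+k_2=k_3+k_4$ and $k_1^2+k_2^2=k_3^2+k_4^2$ force
$\{k_1,k_2\}=\{k_3,k_4\}$. Hence the resonant part of $H_4$ is
\[
Z_4=2c_2\Big(\sum_k|u_k|^2\Big)^2-c_2\sum_k|u_k|^4 .
\]

\begin{lem}\label{l.nf}
There are fields $A,R$ and a polynomial $Z_6\in\cP$, consisting of resonant
monomials of degree six, with the following property. Put
$Z=H_2+\eps Z_4+\eps^2Z_6$ and $v=u+\eps A(u)$. Almost surely, each $v_k$ is
absolutely continuous on $[0,\beta^2]$ and
\begin{equation}\label{veq}
i\dot v_k=(\partial_{\bar u_k}Z)(v)+\eps^3R_k(u).
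\end{equation}
\end{lem}

\begin{proof}
The operator $\{H_2,\cdot\}$ multiplies each monomial by $i$ times an integer.
We can therefore find $\chi_4,\chi_6\in\cP$ such that
\[
H_4+\{H_2,\chi_4\}=Z_4,\qquad
H_6-\tfrac12\{\chi_4,H_4+Z_4\}+\{H_2,\chi_6\}=Z_6,
\]
where $Z_6$ is the resonant part of $H_6-\frac12\{\chi_4,H_4+Z_4\}$ (and
$H_6=0$ if $q=2$). Consider
$\cT=\exp(\eps\{\chi_4,\cdot\}+\eps^2\{\chi_6,\cdot\})$ as a formal power
series in $\eps$. It preserves products and Poisson brackets; at each order
these are identities between finite sums of coefficients. The two equations
above say that $\cT Z=H$ modulo $\eps^3$. Thus, modulo $\eps^3$,
\[
i\{H,\cT u_k\}=i\cT\{Z,u_k\}=(\partial_{\bar u_k}Z)(\cT u).
\]
Let $v_k$ be the sum of the terms of $\cT u_k$ of order at most $2$. Then
$i\{H,v_k\}-(\partial_{\bar u_k}Z)(v)$ is a polynomial in $\eps$ divisible by
$\eps^3$. The terms in which $H_2$ appears have order at most $2$, so this
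polynomial equals $\eps^3R_k$ with $R$ a field.

It remains to justify differentiating the series of $v_k$ term by term. The
identity just proved shows that $(\{H_2,v_k\}+ik^2v_k)_k$ is a field, and
$(\{H-H_2,v_k\})_k$ is one too. Take $\kappa$ small. By Lemma
\ref{l.field}(i), the differentiated series converges absolutely and uniformly
on $[0,\beta^2]$ whenever $\Lambda<\infty$.
\end{proof}

Let $\cR$ be the set of integer sequences $\ell=(\ell_j)_{j\in\Z}$ such that
\begin{equation}\label{res}
\sum_j|\ell_j|=6,\qquad\sum_j\ell_j=\sum_jj\ell_j=\sum_jj^2\ell_j=0,
\end{equation}
and whose first nonzero component is positive. Thus $|\ell_j|\leq3$, and two
different elements of $\cR$ are not proportional. We put
$u^\ell=\prod_{\ell_j>0}u_j^{\ell_j}\prod_{\ell_j<0}\bar u_j^{-\ell_j}$.

If a resonant monomial of degree six contains both $u_j$ and $\bar u_j$, then
its other four factors form a resonant monomial, so it depends only on the
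actions. Consequently
\[
Z_6=Z_6^0+2c_2\re\sum_{\ell\in\cR}b_\ell u^\ell,\qquad|b_\ell|\leq C,
\]
where $Z_6^0$ depends only on the actions. We introduce the slow time
$\tau=2c_2\eps t$, which ranges over $[0,\bar\tau]$ with
$\bar\tau=2c_2\beta/\pi$, and denote $d/d\tau$ by a prime. Define
\[
I_j=|v_j|^2,\qquad\Omega_\ell=\sum_j\ell_jI_j,\qquad
X_\ell=\eps b_\ell v^\ell,\qquad
Y_\ell(\tau)=\int_0^\tau\im X_\ell .
\]
Equation \eqref{veq} reads
\[
i\dot v_k=\Big(k^2+4c_2\eps\sum_jI_j-2c_2\eps I_k\Big)v_k+\eps^2U_k(u),
\]
where $U_k=(\partial_{\bar u_k}Z_6)(v)+\eps R_k$ defines a field. Using
\eqref{res} and $\{u^\ell,|u_j|^2\}=i\ell_ju^\ell$, we obtain
\begin{equation}\label{sys}
I_j'=-\sum_{\ell\in\cR}\ell_j\im X_\ell+r_j,\qquad
X_\ell'=i\Omega_\ell X_\ell+e_\ell .
\end{equation}
Here $r_j=c_2^{-1}\eps^2\im(\bar v_jR_j)$, and $e_\ell$ is
$\eps^2b_\ell/(2c_2)$ times the sum of the six terms obtained from $v^\ell$ by
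replacing one factor $v_j$ by $-iU_j$, or one factor $\bar v_j$ by
$i\bar U_j$.

\section{Estimate along a single trajectory}\label{s.det}

This section is deterministic, and its constants are absolute.

\begin{prop}\label{p.det}
Let $\nu>0$, and let $a_\ell>0$, $\ell\in\cR$, be summable. Let the real
functions $I_j$ and the complex functions $X_\ell$ be absolutely continuous
on $[0,\bar\tau]$. Assume that they satisfy \eqref{sys}, with
$\Omega_\ell=\sum_j\ell_jI_j$ and
\begin{equation}\label{hyp}
|X_\ell|\leq a_\ell,\qquad|e_\ell|\leq\nu a_\ell,\qquad|r_j|\leq\nu^2 .
\end{equation}
Put $P_\ell=a_\ell/(|\Omega_\ell|+\nu)$. Then, for every $\ell\in\cR$,
\begin{equation}\label{det}
\sup_{0\leq\tau\leq\bar\tau}|Y_\ell(\tau)|\leq CP_\ell(0)
+C\int_0^{\bar\tau}P_\ell\Big(\nu+\sum_{\ell'\neq\ell}P_{\ell'}\Big)d\tau .
\end{equation}
\end{prop}

The essential point is that the term $\ell'=\ell$ is absent from \eqref{det}.

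We begin by choosing the windows. For each $\tau$, let $\lambda(\tau)$ be the
positive solution of
\begin{equation}\label{lambda}
\lambda=200\Big(\nu+\sum_\ell\frac{a_\ell}{|\Omega_\ell(\tau)|+\lambda}\Big).
\end{equation}
It exists and is unique, because the right hand side is continuous and
decreasing in $\lambda$. It satisfies
$200\nu\leq\lambda(\tau)\leq200\nu+\nu^{-1}\sum_\ell a_\ell$. Put
\[
\tau_0=0,\qquad\lambda_n=\lambda(\tau_n),\qquad
\tau_{n+1}=\min\{\bar\tau,\tau_n+1/\lambda_n\}.
\]
This divides $[0,\bar\tau]$ into finitely many windows
$\cW_n=[\tau_n,\tau_{n+1}]$, $0\leq n\leq n_*$. Finally put
\[
y_{\ell,n}=\frac{a_\ell}{|\Omega_\ell(\tau_n)|+\lambda_n},\qquad
\text{so that}\quad\lambda_n=200\Big(\nu+\sum_\ell y_{\ell,n}\Big).
\]

\begin{lem}\label{l.window}
For all $\ell\in\cR$ and $\tau\in\cW_n$,
\begin{equation}\label{win}
|\Omega_\ell(\tau)-\Omega_\ell(\tau_n)|\leq\frac{\lambda_n}2,\qquad
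|Y_\ell(\tau)-Y_\ell(\tau_n)|\leq4y_{\ell,n}.
\end{equation}
Moreover $P_\ell(\tau)\geq\frac23y_{\ell,n}$, and
$y_{\ell,n+1}\leq3y_{\ell,n}$ if $n<n_*$.
\end{lem}

\begin{proof}
The function $D(\tau)=\sup_j|I_j(\tau)-I_j(\tau_n)|$ is Lipschitz, since
$|I_j'|\leq3\sum_\ell a_\ell+\nu^2$. Let $\tau\in\cW_n$ and suppose that
$D\leq\lambda_n/12$ on $[\tau_n,\tau]$. Then the first bound in \eqref{win}
holds on this interval, and therefore
\[
|X_\ell'-i\Omega_\ell(\tau_n)X_\ell|
\leq(\lambda_n/2+\nu)a_\ell\leq\lambda_na_\ell .
\]
Integrating, and using $\tau-\tau_n\leq1/\lambda_n$, we get
$|\Omega_\ell(\tau_n)|\,|\int_{\tau_n}^\tau X_\ell|\leq3a_\ell$. Trivially
$\lambda_n|\int_{\tau_n}^\tau X_\ell|\leq a_\ell$. The sum of these two
inequalities gives the second bound in \eqref{win}. By \eqref{sys},
\[
D(\tau)\leq12\sum_\ell y_{\ell,n}+\frac{\nu^2}{\lambda_n}
\leq\frac{12}{200}\lambda_n<\frac{\lambda_n}{12}.
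\]
By continuity, \eqref{win} holds on the whole window.

The first bound in \eqref{win} implies
\begin{equation}\label{comp}
\frac23y_{\ell,n}\leq\frac{a_\ell}{|\Omega_\ell(\tau)|+\lambda_n}
\leq2y_{\ell,n},\qquad\tau\in\cW_n .
\end{equation}
Since $\nu\leq\lambda_n$, this gives the bound on $P_\ell$. If
$\lambda_{n+1}\leq\lambda_n$, then \eqref{lambda} at $\tau_{n+1}$ and the
lower bound in \eqref{comp} give $\lambda_{n+1}\geq\frac23\lambda_n$. So
$\lambda_{n+1}\geq\frac23\lambda_n$ in all cases, and the upper bound in
\eqref{comp} gives $y_{\ell,n+1}\leq3y_{\ell,n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.det}]
Fix $\ell$, and omit it from $a,X,Y,\Omega,e$. Put
\[
y_n=y_{\ell,n},\qquad z_n=\nu+\sum_{\ell'\neq\ell}y_{\ell',n},\qquad
\gamma_n=\min\{y_n,z_n\}.
\]

\emph{Step 1: reduction to a discrete estimate.} We have
$\lambda_n=200(y_n+z_n)\leq400\max\{y_n,z_n\}$. For $n<n_*$ the window has
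length $1/\lambda_n$, so Lemma~\ref{l.window} gives
\[
\gamma_n\leq400\,\frac{y_nz_n}{\lambda_n}
\leq900\int_{\cW_n}P_\ell\Big(\nu+\sum_{\ell'\neq\ell}P_{\ell'}\Big)d\tau .
\]
For the last window, $\gamma_{n_*}\leq3\gamma_{n_*-1}$ if $n_*\geq1$. Also
$\gamma_0\leq y_0\leq P_\ell(0)$. It is therefore enough to prove that
\begin{equation}\label{discrete}
\sup_\tau|Y(\tau)|\leq C\Big(y_0+\sum_n\gamma_n\Big).
\end{equation}
We call $\cW_n$ \emph{dominated} if $y_n>z_n$. On a window which is not
dominated, \eqref{win} shows that the oscillation of $Y$ is at most
$8\gamma_n$.

\emph{Step 2: one dominated window.} Write $|\ell|^2=\sum_j\ell_j^2$, so that
$6\leq|\ell|^2\leq18$, and define
\[
\Xi=\Omega+|\ell|^2Y,\qquad
\rho=\big(\Omega^2-2|\ell|^2\re X+4|\ell|^2a\big)^{1/2},\qquad
h=\frac a\rho .
\]
The function $\Xi$ is the part of $\Omega$ which is not driven by $\ell$
itself, and $\rho^2$ is the pendulum energy, suitably normalized. Since
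$\Omega^2+2|\ell|^2a\leq\rho^2\leq\Omega^2+6|\ell|^2a$, we have
\begin{equation}\label{rho}
0\leq\rho-|\Omega|\leq6|\ell|^2h,\qquad
|h(\tau)-h(\tilde\tau)|\leq|\rho(\tau)-\rho(\tilde\tau)|
\end{equation}
for all $\tau,\tilde\tau$.

Let $\cW_n$ be dominated, so that $\gamma_n=z_n$. Then
$\lambda_n\leq400y_n\leq400a/\lambda_n$, whence
$\lambda_n\leq20\sqrt a\leq20\rho(\tau_n)$. It follows that
\begin{equation}\label{h}
h(\tau_n)\leq21y_n\leq\lambda_n .
\end{equation}
By \eqref{sys},
$\Xi'=-\sum_{\ell'\neq\ell}(\ell\cdot\ell')\im X_{\ell'}+\sum_j\ell_jr_j$,
and $|\ell\cdot\ell'|\leq18$. Thus \eqref{win} gives
\begin{equation}\label{Xi}
|\Xi(\tau)-\Xi(\tau_n)|\leq72z_n,\qquad\tau\in\cW_n .
\end{equation}
Put $\tilde\Omega=\Omega-\Xi+\Xi(\tau_n)$, and define $\tilde\rho$ as $\rho$
with $\tilde\Omega$ in place of $\Omega$. Then
$\tilde\rho(\tau_n)=\rho(\tau_n)$ and
$|\tilde\rho-\rho|\leq|\tilde\Omega-\Omega|\leq72z_n$. From
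$\tilde\Omega'=-|\ell|^2\im X$ and $(\re X)'=-\Omega\im X+\re e$ we get
\[
|(\tilde\rho^2)'|=2|\ell|^2\big|(\Omega-\tilde\Omega)\im X-\re e\big|
\leq Caz_n .
\]
Using \eqref{h}, we obtain on $\cW_n$
\[
|\tilde\rho(\tau)-\rho(\tau_n)|
\leq\frac{|\tilde\rho(\tau)^2-\rho(\tau_n)^2|}{\rho(\tau_n)}
\leq\frac{Ch(\tau_n)z_n}{\lambda_n}\leq Cz_n .
\]
Together with \eqref{rho} and \eqref{Xi}, this shows that the oscillations of
$\Xi$, $\rho$ and $h$ on $\cW_n$ are at most $C\gamma_n$.

\emph{Step 3: consecutive dominated windows.} Let
$\cW_{n_1},\dots,\cW_{n_2}$ be a maximal block of consecutive dominated
windows, and put $K=y_{n_1}+\sum_{n=n_1}^{n_2}\gamma_n$. By Step 2 and
\eqref{h}, on the union of these windows the oscillations of $\Xi$ and $\rho$
are at most $CK$, and $h\leq CK$. By \eqref{rho}, the oscillation of
$|\Omega|$ is at most $CK$.

If $\Omega$ does not vanish on the block, its oscillation equals that of
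$|\Omega|$. If it vanishes somewhere, then $|\Omega|\leq CK$ on the whole
block. In both cases the oscillation of $\Omega$, and hence that of
$Y=(\Xi-\Omega)/|\ell|^2$, is at most $CK$.

Finally, either $n_1=0$, or the preceding window is not dominated and
$y_{n_1}\leq3y_{n_1-1}=3\gamma_{n_1-1}$. Summing over the blocks and over the
remaining windows gives \eqref{discrete}.
\end{proof}

\section{Measure estimates}\label{s.meas}

For $\ell\in\cR$, let $m_1\geq\dots\geq m_6$ be the values of $\jb j$ at the
indices $j$ of the six factors of $u^\ell$. Fix $0<\sigma\leq1/4$ and put
\[
N_\ell=m_1,\qquad M_\ell=m_6,\qquad
w_\ell=(m_1\cdots m_6)^{-1+\sigma/12},\qquad
\omega_\ell=\sum_j\ell_j|u_j|^2 .
\]
We need two lemmas, whose proofs are in Appendix~\ref{a.res}.

\begin{lem}\label{l.count}
One has
\begin{align}
\sum_{\ell\in\cR:\ \ell_k\neq0}w_\ell M_\ell^{2-2\sigma}&\leq C\jb k^{-2},
\label{count.1}\\
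\sum_{\ell\in\cR}w_\ell M_\ell N_\ell^{2-\sigma}&\leq C.\label{count.2}
\end{align}
\end{lem}

\begin{lem}\label{l.small}
Let $0<\theta<1$, and let $\ell\neq\ell'$ belong to $\cR$. Then
\[
\E|\omega_\ell|^{\theta-1}\leq CM_\ell^{2-2\theta},\qquad
\E\big[|\omega_\ell|^{\theta-1}|\omega_{\ell'}|^{\sigma-1}\big]
\leq CM_\ell^{2-2\theta}N_{\ell'}^{2-2\sigma}.
\]
\end{lem}

Let $d$ be the largest degree of the fields $A,R,U$; it is bounded in terms of
$q$. From now on $\cG$ is defined with $\kappa=\sigma/(12d)$. On $\cG$, for
$0\leq t\leq\beta^2$, Lemma~\ref{l.field}(i) bounds each of $u_j$, $v_j$,
$A_j$, $R_j$, $U_j$ by $C\beta^{\sigma/12}\jb j^{-1+\sigma/12}$. We choose
\[
\nu=C_0\beta^{-1+\sigma/2},\qquad a_\ell=\nu w_\ell,
\]
with $C_0$ a large constant. The $a_\ell$ are summable by \eqref{count.2}. On
$\cG$ the bounds \eqref{hyp} hold, and moreover
\begin{equation}\label{onG}
|r_j|\leq\nu^2\jb j^{-2+\sigma/6},\qquad
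\big||v_j|^2-|u_j|^2\big|\leq\nu\jb j^{-2+\sigma/6}.
\end{equation}

\begin{lem}\label{l.Y}
For every $0<\theta<1$ and $\ell\in\cR$,
\[
\E\Big[\one_\cG\sup_{0\leq\tau\leq\bar\tau}|Y_\ell|\Big]
\leq C\beta^{-1+\theta+2\sigma}w_\ell M_\ell^{2-2\theta}.
\]
\end{lem}

\begin{proof}
By \eqref{onG}, on $\cG$ we have $|\Omega_\ell-\omega_\ell|\leq6\nu$. Hence
\[
7(|\Omega_\ell|+\nu)\geq|\omega_\ell|+\nu
\geq\nu^\theta|\omega_\ell|^{1-\theta}.
\]
Thus $P_\ell\leq7\nu^{1-\theta}w_\ell|\omega_\ell|^{\theta-1}$, and in the
same way
$P_{\ell'}\leq7\nu^{1-\sigma}w_{\ell'}|\omega_{\ell'}|^{\sigma-1}$. We insert
these bounds in \eqref{det}, drop the indicator of $\cG$, and take the
expectation. By the invariance of $\mu_\beta$ and Lemma~\ref{l.small}, the
result is at most
\[
C\nu^{1-\theta}w_\ell M_\ell^{2-2\theta}
\Big(1+\bar\tau\nu+\bar\tau\nu^{1-\sigma}
\sum_{\ell'}w_{\ell'}N_{\ell'}^{2-2\sigma}\Big).
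\]
The series converges by \eqref{count.2}. Since $\bar\tau\leq C\beta$, the
bracket is at most $C\beta^{3\sigma/2}$, while
$\nu^{1-\theta}\leq C\beta^{-1+\theta+\sigma/2}$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{all}}\label{s.proof}

Put
\[
\Delta_k=\sup_{0\leq t\leq\beta^2}\big||u_k(t)|^2-|u_k(0)|^2\big|,\qquad
f_k=|v_k|^2-|u_k|^2 .
\]
The interval $[-T,T]$ is covered by at most $2(1+T/\beta^2)$ consecutive
intervals of length $\beta^2$. Since $\mu_\beta$ is invariant and
$|\psi_k|^2=2|u_k|^2/\beta$, estimates \eqref{main.1} and \eqref{all.1} follow
respectively from
\begin{equation}\label{goal}
\E\Delta_k\leq C\beta^{-\varsigma}\jb k^{-2}\qquad\text{and}\qquad
\E\sup_k\jb k^{2\alpha}\Delta_k\leq C\beta^{-\varsigma}.
\end{equation}
On $\cG$, integration of \eqref{sys} gives
\begin{equation}\label{split}
\Delta_k\leq3\sum_{\ell:\ \ell_k\neq0}\sup_\tau|Y_\ell|
+\int_0^{\bar\tau}|r_k|\,d\tau+2\sup_{0\leq t\leq\beta^2}|f_k| .
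\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\sigma=(1-\varsigma)/4$. By Lemma~\ref{l.good}, the contribution of
$\cG^c$ to $\E\Delta_k$ is at most $C\beta^{-1}\jb k^{-2}$. On $\cG$ we
estimate the three terms of \eqref{split}.

By Lemma~\ref{l.Y} with $\theta=\sigma$ and by \eqref{count.1}, the first term
contributes at most $C\beta^{-1+3\sigma}\jb k^{-2}$.

By invariance and Lemma~\ref{l.field}(ii), the second contributes at most
$C\bar\tau\eps^2\jb k^{-2}\leq C\beta^{-1}\jb k^{-2}$.

For the third, note that $f_k=2\eps\re(\bar u_kA_k)+\eps^2|A_k|^2$. By
\eqref{veq}, $i\dot v_k=k^2v_k+\eps\tilde V_k(u)$ for some field $\tilde V$,
so that $\dot f_k=2\eps\im(\bar v_k\tilde V_k-\bar u_kV_k)$. Hence
$\|f_k\|_p+\|\dot f_k\|_p\leq C\eps\jb k^{-2}$, and Lemma~\ref{l.sup} gives
\begin{equation}\label{fk}
\Big\|\sup_{0\leq t\leq\beta^2}|f_k|\Big\|_p\leq C\beta^{-1+2/p}\jb k^{-2}
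\qquad\text{for every }p>1.
\end{equation}
Choosing $p=2/\sigma$ proves the first bound in \eqref{goal}, and with it
\eqref{main.1}. Estimate \eqref{main.2} follows by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Take $0<\sigma\leq\min\{1/4,1-\alpha\}$ and
$\theta=\alpha-\frac12+\frac\sigma2$, so that $0<\theta<\frac12$. We have
$\sup_k\jb k^{2\alpha}\Delta_k\leq\Lambda^2$, so $\cG^c$ contributes at most
$C\beta^{-1}$ by Lemma~\ref{l.good}. On $\cG$, \eqref{split} and \eqref{onG}
give
\[
\sup_k\jb k^{2\alpha}\Delta_k
\leq3\sum_\ell N_\ell^{2\alpha}\sup_\tau|Y_\ell|+\bar\tau\nu^2+2\nu .
\]
The last two terms are at most $C\beta^{-1+\sigma}$. Since
$N_\ell^{2\alpha}M_\ell^{2-2\theta}\leq M_\ell N_\ell^{2-\sigma}$,
Lemma~\ref{l.Y} and \eqref{count.2} yield
\[
\E\sup_k\jb k^{2\alpha}\Delta_k\leq C\beta^{-1+\theta+2\sigma}
=C\beta^{\alpha-3/2+5\sigma/2}.
\]
For $\sigma$ small this is the second bound in \eqref{goal}.
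\end{proof}

\begin{remark}\label{r.L2}
Let $S=\jb k^2\sup_{|t|\leq T}\big||u_k(t)|^2-|u_k(0)|^2\big|$. From
$\|\frac d{dt}|v_k|^2\|_p\leq C\eps^2\jb k^{-2}$, \eqref{fk} and invariance,
we get $\|S\|_p\leq C\beta^\delta(\beta^{-1}+T\beta^{-2})$ for all $p<\infty$
and $\delta>0$. Interpolation with \eqref{main.1} gives, for small $\delta$,
\[
\|S\|_2\leq C\beta^{\delta}
\big(\beta^{-2}+T\beta^{-3}+T^2\beta^{-5}\big)^{1/2}
\leq C\big(\beta^{-7/10}+T\beta^{-21/10}\big).
\]
By Chebyshev's inequality, this implies \cite[Theorem 1.1]{BMT}.
\end{remark}

\appendix
\section{Gaussian and Gibbs estimates}\label{a.gauss}

\begin{proof}[Proof of Lemma \ref{l.gibbs}]
Since $F\geq0$, the density of $\mu_\beta$ is at most $\mathcal Z_\beta^{-1}$.
Under $\mu_g$, $u(x)$ is Gaussian with variance $\sum_k\jb k^{-2}$, and
$\beta\eps^j\leq1$ for $j\geq2$. By Jensen's inequality,
$\mathcal Z_\beta\geq\exp(-\frac\beta2\E_g\int F(\eps|u|^2)dx)\geq1/C$.
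\end{proof}

\begin{proof}[Proof of Lemma \ref{l.sup}]
We have
$\sup_t|f|^p\leq|f(u(0))|^p+p\int_0^{\beta^2}|f|^{p-1}|\dot f|\,dt$. By
invariance and H\"older's inequality, the expectation of the right hand side
is at most $(1+p\beta^2)B^p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.field}]
Part (i) follows by iterating the inequality
\[
\sum_j\jb j^{a-1}\jb{k-j}^{b-1}\leq C\jb k^{a+b-1},\qquad
a,b>0,\quad a+b<1 .
\]
For (ii), we may work with $\mu_g$ by Lemma~\ref{l.gibbs}, and we may assume
that $V$ is homogeneous. The series converges in every $L^p$ by (i), because
$\sup_j\jb j^{1-\kappa}|u_j|$ has all its moments finite.

Expand $\E_g|V_k|^2$ by Wick's theorem and bound the coefficients by a
constant. A pair which is internal to $V_k$ or to $\bar V_k$ drops out of the
momentum condition and contributes a factor $\sum_j\jb j^{-2}$. As the degree
is odd, there are $n\geq1$ pairs joining $V_k$ to $\bar V_k$. They contribute
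\[
\sum_{\pm j_1\pm\dots\pm j_n=k}\jb{j_1}^{-2}\cdots\jb{j_n}^{-2}
\leq C\jb k^{-2}.
\]
This settles $p=2$. For Gaussian polynomials of bounded degree all the $L^p$
norms, $p<\infty$, are equivalent \cite[Theorem 5.10]{Jan97}.
\end{proof}

\section{Technical lemmas on the resonances}\label{a.res}

\subsection{Proof of Lemma \ref{l.count}}

Recall that, for $\ell\in\cR$, a factor $u_j$ and a factor $\bar u_{j'}$ of
$u^\ell$ always have $j\neq j'$. We first prove two facts.

\emph{(a) One has $m_1\leq5m_2$ and $m_1\leq Cm_3^2$.} The first inequality
comes from the momentum condition. For the second, let $x,y$ be the two
indices of largest modulus. If the corresponding factors are both conjugated
or both unconjugated, then $x^2+y^2\leq4m_3^2$. Otherwise
$1\leq|x-y|\leq4m_3$ and $|x^2-y^2|\leq4m_3^2$, so that $|x+y|\leq4m_3^2$.

\emph{(b) For every $\delta>0$ and $L\geq1$, there are at most $CL^\delta$
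elements $\ell\in\cR$ with $N_\ell\leq L$ and with three prescribed factors.}
The other three indices $x,y,z$ solve one of the systems
\[
\begin{cases}x+y-z=a\\ x^2+y^2-z^2=b\end{cases}
\qquad\text{or}\qquad
\begin{cases}x+y+z=a\\ x^2+y^2+z^2=b,\end{cases}
\]
where $a=O(L)$ and $b=O(L^2)$ are given. In the first case
$2(x-a)(y-a)=a^2-b$. This number is not zero, because $x-a=z-y\neq0$ and
$y-a=z-x\neq0$. The divisor bound then gives the claim. In the second case,
$\xi=3x-a$ and $\zeta=3y-a$ satisfy $2(\xi^2+\xi\zeta+\zeta^2)=9b-3a^2$. The
number of representations of a positive integer by this quadratic form is at
most six times the number of its divisors, and zero has only one. This proves
(b).

We now split the sums into the blocks $L/2<N_\ell\leq L$, with
$L=1,2,4,\dots$, and apply (b) with $\delta=\sigma/8$. Note that
$w_\ell\leq N_\ell^{\sigma/2}(m_1\cdots m_6)^{-1}$. By (a), in such a block
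\[
w_\ell M_\ell N_\ell^{2-\sigma}\leq\frac{CL^{-\sigma/2}}{m_4m_5m_6}.
\]
We prescribe the three factors of smallest index and sum over them. The block
contributes at most $CL^{-\sigma/2+\delta}\log^3(2L)$ to \eqref{count.2}, and
this is summable over $L$.

For \eqref{count.1}, only the blocks with $L\geq\jb k$ occur. By (a),
$M_\ell^{2-2\sigma}\leq m_4m_3^{1-2\sigma}\leq Cm_3m_4N_\ell^{-\sigma}$, so
\[
w_\ell M_\ell^{2-2\sigma}\leq\frac{CL^{-2-\sigma/2}}{m_5m_6}.
\]
If $k$ is one of the four largest indices, we prescribe $k$ and the two
smallest. The sum of $(m_5m_6)^{-1}$ is then at most $CL^\delta\log^2(2L)$. If
$k$ is one of the two smallest, we prescribe these two and the largest one,
which has $O(L)$ possible values. The sum is then at most
$C\jb k^{-1}L^{1+\delta}\log(2L)$. The block therefore contributes at most
$C(L^{-2}+\jb k^{-1}L^{-1})$, and summation over $L\geq\jb k$ gives
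\eqref{count.1}.\qed

\subsection{Proof of Lemma \ref{l.small}}

Choose $j_1\in\supp\ell$ with $\jb{j_1}=M_\ell$, and put
$\tilde\ell=\ell_{j_1}\ell'-\ell'_{j_1}\ell$. This vector is not zero, because
$\ell$ and $\ell'$ are not proportional. We claim that
$\tilde\ell_{j_2}\neq0$ for some $j_2\in\supp\ell'$.

By the Vandermonde determinant, a nonzero vector satisfying the three linear
conditions in \eqref{res} has at least four nonzero components. This applies
to $\ell'$ and to $\tilde\ell$. If $\tilde\ell$ vanished on $\supp\ell'$, we
would have $\supp\ell'\subset\supp\ell$, and then
$\supp\tilde\ell\subset\supp\ell\setminus\supp\ell'$. The last set would have
at most two elements, a contradiction. The claim is proved, and $j_2\neq j_1$
because $\tilde\ell_{j_1}=0$.

Under $\mu_g$ the variables $|u_j|^2$ are independent, with densities bounded
by $\jb j^2$. If all the others are fixed, the affine map
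$(|u_{j_1}|^2,|u_{j_2}|^2)\mapsto(\omega_\ell,\omega_{\ell'})$ has determinant
$\tilde\ell_{j_2}$, a nonzero integer. So the pair
$(\omega_\ell,\omega_{\ell'})$ has a density bounded by $M_\ell^2N_{\ell'}^2$.
Similarly, the densities of $\omega_\ell$ and $\omega_{\ell'}$ are bounded by
$M_\ell^2$ and $N_{\ell'}^2$. Hence, for $x,y>0$,
\[
\mu_g\big(|\omega_\ell|<x,\ |\omega_{\ell'}|<y\big)
\leq4\min\{1,xM_\ell^2\}\min\{1,yN_{\ell'}^2\}.
\]
Now we use the identities
\[
|\omega|^{\theta-1}=(1-\theta)\int_{|\omega|}^\infty x^{\theta-2}dx,\qquad
(1-\theta)\int_0^\infty x^{\theta-2}\min\{1,xM^2\}\,dx
=\frac{M^{2-2\theta}}\theta,
\]
and the same ones with $\sigma$ in place of $\theta$. They give both estimates
for $\mu_g$, and Lemma~\ref{l.gibbs} transfers them to $\mu_\beta$.\qed

\end{document}
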